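\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,microtype,geometry}
\usepackage[utf8]{inputenc}

\title{Phi, Primorials, and Independent Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand\Z{\mathbb{Z}}
\newcommand\li{\operatorname{li}}

\begin{document}

\begin{abstract}
Pollack and Pomerance found a Poisson limit law for the number of small
primes not dividing Euler's function $\phi(n)$. We give a short proof that
uses no sieve and no method of moments. Modulo a primorial, the large prime
factors of $n$ may be replaced by random units. The Chinese remainder theorem
then turns the count into a sum of independent coin tosses.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi(n)=\#(\Z/n\Z)^\times$ be Euler's function. Each prime factor $\ell$
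of $n$ passes all the prime factors of $\ell-1$ on to $\phi(n)$, and as a
result a typical value of $\phi$ is divisible by a long initial run of the
primes. Where does the run end?

Here is a way to guess. A typical $n\le x$ has about $\log\log x$ prime
factors. Pretend that each is congruent to $1$ modulo $p$ with probability
$1/(p-1)$, independently of everything else. Then $p$ is missing from
$\phi(n)$ with probability about $\exp(-(\log\log x)/p)$, and different primes
go missing independently. A count of rare independent events ought to be
Poisson, much as in the coupon collector's problem \cite{ER61}.

That a fixed prime is almost never missing is an old observation; Alaoglu and
Erd\H{o}s \cite{AE44} made it for the sum-of-divisors function. Following work
of Erd\H{o}s \cite{erdos48}, it was shown in \cite{EGPS90} and \cite{LP02}
that the run usually reaches a constant multiple of
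$\log\log x/\log\log\log x$. Pollack and Pomerance \cite{PP20} then located its
end precisely. Write $\log_j$ for the $j$th iterate of the logarithm, and let
\[
A(x)=\frac{\log_2x}{\log_3x}+3\,\frac{\log_2x\cdot\log_4x}{(\log_3x)^2},
\qquad B(x)=\frac{\log_2x}{(\log_3x)^2}.
\]

\begin{thm}[Pollack and Pomerance]\label{thm:main}
Let $\lambda>0$ and the integer $r\ge0$ be fixed. Put
$y=A(x)+(\log\lambda)B(x)$, and let $f(n)$ be the number of primes $p\le y$
that do not divide $\phi(n)$. Then
\[
\lim_{x\to\infty}\frac1x\,\#\{n\le x: f(n)=r\}=e^{-\lambda}\frac{\lambda^r}{r!}.
\]
\end{thm}

In particular, the primorial $M=\prod_{p\le y}p$ divides $\phi(n)$ for a
limiting proportion $e^{-\lambda}$ of the integers $n\le x$.

The proof in \cite{PP20}, the only earlier one we know, computes all the
factorial moments of a truncated form of $f$. It calls on Brun's upper bound
sieve, the fundamental lemma of the sieve, the Brun--Titchmarsh inequality, an
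estimate of Norton \cite{norton76} and Pomerance \cite{pomerance77} for
reciprocal sums of primes in progressions, and the Fr\'echet--Shohat theorem.
We use none of these. The point of this note is that the guess above can be
made into a proof as it stands, because $M$ is small: we have
$M\le4^y=(\log x)^{o(1)}$. So the Siegel--Walfisz theorem applies to the single
modulus $M$, and it lets us replace nearly all the prime factors of $n$ by
random units modulo $M$. After that, independence across the primes $p\le y$ is
exact, and there are no correlations to estimate.

The replacement device is not new. Banks, Harman, and Shparlinski \cite{BHS05}
exploit the equidistribution of the largest prime factor of $n$ in residue
classes, and Lebowitz-Lockard, Pollack, and Singha Roy \cite{LPR} apply their
method to $\phi(n)$ modulo a prime. Closest to our Lemma \ref{lem:swap} is the
argument of Pollack and Singha Roy \cite[\S3]{PSR}, who remove congruence
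conditions from the $\lfloor\log_3x\rfloor$ largest prime factors, one after
another. We arrange the steps in the manner of Lindeberg \cite{lindeberg22}.
What we add is the use of this device with the primorial as modulus, and on all
but $o(y)$ of the prime factors.

\subsection*{Notation}
The letters $\ell$ and $p$ denote primes, $\Omega(n)$ counts the prime factors
of $n$ with multiplicity, and $\pi(t;q,u)$ counts the primes $\ell\le t$ with
$\ell\equiv u\pmod q$. We set $L=\log_2x$, so that $y\sim L/\log L$. We always
assume that $x$ is large. Limits are taken as $x\to\infty$, and implied
constants may depend on $\lambda$.

\section{Proof of Theorem \ref{thm:main}}

Apart from the elementary bounds $M\le 4^y$ and
$\sum_{\ell\le t}1/\ell\ll\log_2t$ (for $t\ge3$), we need two classical facts
from number theory. The first is the Siegel--Walfisz theorem
\cite[Corollary 11.21]{MV07}: there is an absolute constant $c>0$ such that, for
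each fixed $K>0$,
\begin{equation}\label{eq:SW}
\pi(t;q,u)=\frac{\li(t)}{\phi(q)}+O_K\big(te^{-c\sqrt{\log t}}\big)
\qquad\big(t\ge3,\ q\le(\log t)^K,\ \gcd(u,q)=1\big).
\end{equation}
The second is the Hardy--Ramanujan theorem \cite[\S22.11]{HW08}: all but $o(x)$
integers $n\le x$ satisfy $|\Omega(n)-L|\le L^{2/3}$.

We begin by deciding which primes count as large. With $u$ running over the
units modulo $M$, put
\[
\Delta(t)=\sum_{u}\Big|\pi(t;M,u)-\frac{\pi(t)}{\phi(M)}\Big|.
\]

\begin{lem}\label{lem:w}
There is an integer $w=w(x)\ge y$ such that $\log_2w=o(y)$ and
$\Delta(t)\le t/(\log x)^3$ for all $t\ge w$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. If $t\ge\exp(e^{\epsilon y})$, then
$M\le4^y\le(\log t)^{2/\epsilon}$, and \eqref{eq:SW} gives
\[
\Delta(t)/t\ll_\epsilon4^y\exp(-ce^{\epsilon y/2})=o(e^{-3L}).
\]
Take $w$ to be the least integer $w\ge y$ for which the required bound on
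$\Delta$ holds. We have shown that, for every $\epsilon>0$, it is eventually at
most $\lceil\exp(e^{\epsilon y})\rceil$.
\end{proof}

Factor each $n\le x$ as
\[
n=a\ell_1\cdots\ell_k,\qquad w<\ell_1\le\dots\le\ell_k,
\]
where no prime factor of $a$ exceeds $w$. For units $u_1,\dots,u_k$ modulo $M$,
define
\[
F(a;u_1,\dots,u_k)=\#\{p\le y:\ p\nmid\phi(a)(u_1-1)\cdots(u_k-1)\}.
\]
Each $\ell_i$ exceeds $y$, so $f(n)=F(a;\ell_1,\dots,\ell_k)$. Now let
$U_1,U_2,\dots$ be independent, uniformly random units modulo $M$. For each
$n$, let $P(n)$ be the probability that $F(a;U_1,\dots,U_k)=r$.

\begin{lem}\label{lem:swap}
We have $\#\{n\le x:f(n)=r\}=\sum_{n\le x}P(n)+O(x/\log x)$.
\end{lem}

\begin{proof}
Let $P_j(n)$ be the probability that $F(a;\ell_1,\dots,\ell_k)$ equals $r$ once
$\ell_i$ has been replaced by $U_i$ for every $i\le\min\{j,k\}$. Then $P_0$ is
the indicator function of the condition $f(n)=r$. Since $k\le\log x$, we have
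$P_J=P$ for $J=\lfloor\log x\rfloor$. So it is enough to show that
\begin{equation}\label{eq:step}
\sum_{n\le x}\big(P_{j-1}(n)-P_j(n)\big)\ll\frac{x}{(\log x)^2}
\qquad(1\le j\le J).
\end{equation}

Only those $n$ with $k\ge j$ contribute. Group them by the value of
$m=n/\ell_j$. Within a group, $a$, $k$, and the $\ell_i$ with $i\ne j$ are
fixed. The only constraints on $\ell_j$ are that $w<\ell_j\le x/m$ and that it
keep its place in the ordering. Hence $\ell_j$ runs over all the primes in some
interval $(s,t]$ with $w\le s\le t\le x/m$.

Let $G(u)$ be the probability that
$F(a;U_1,\dots,U_{j-1},u,\ell_{j+1},\dots,\ell_k)=r$. Then
$P_{j-1}(n)=G(\ell_j)$, while $P_j(n)$ is the average of $G$ over the units
modulo $M$. The group therefore contributes
\[
\sum_uG(u)\Big(\pi(t;M,u)-\pi(s;M,u)-\frac{\pi(t)-\pi(s)}{\phi(M)}\Big).
\]
As $0\le G\le1$, this has absolute value at most
$\Delta(s)+\Delta(t)\le 2x/(m(\log x)^3)$. Summing over $m\le x$ gives
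\eqref{eq:step}.
\end{proof}

It remains to evaluate $P(n)$ for typical $n$. The next calculation, a version
of one in \cite{PP20}, accounts for the shape of $A(x)$ and $B(x)$.

\begin{lem}\label{lem:mean}
We have $\sum_{y/2<p\le y}e^{-L/p}\to\lambda$.
\end{lem}

\begin{proof}
The definition of $y$ gives $L/y=\log L-3\log_2L-\log\lambda+o(1)$, so that
\begin{equation}\label{eq:size}
e^{-L/y}\sim\lambda(\log L)^3/L.
\end{equation}
By \eqref{eq:SW} with $q=1$ and partial summation, the sum differs from
$\int_{y/2}^ye^{-L/t}\,\mathrm{d}t/\log t$ by
$O(e^{-L/y}y/(\log y)^3)=o(1)$. On $[y/2,y]$ we have $\log t\sim\log L$, and the
derivative of $t^2e^{-L/t}$ is $(L+2t)e^{-L/t}\sim Le^{-L/t}$. So the integral
is asymptotic to $y^2e^{-L/y}/(L\log L)$, which tends to $\lambda$ by
\eqref{eq:size}.
\end{proof}

We also need to know that the factor $a$ does little.

\begin{lem}\label{lem:typical}
Uniformly for $n\le x$ outside a set of size $o(x)$,
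\[
k=L+o(y)\qquad\text{and}\qquad
\sum_{\substack{y/2<p\le y\\ p\mid\phi(a)}}e^{-L/p}=o(1).
\]
\end{lem}

\begin{proof}
The mean of $\Omega(a)$ over $n\le x$ is at most
$\sum_{\ell\le w}1/(\ell-1)\ll\log_2w=o(y)$. Since $k=\Omega(n)-\Omega(a)$ and
$L^{2/3}=o(y)$, the first claim follows from Markov's inequality and the
Hardy--Ramanujan theorem.

Let $y/2<p\le y$. If $p\mid\phi(a)$, then $n$ is divisible by $p^2$ or by a
prime $\ell\le w$ with $\ell\equiv1\pmod p$. Trivially $\pi(t;p,1)\le t/p$, and
for $t\ge e^{\sqrt y}$ we get $\pi(t;p,1)\ll t/(p\log t)$ from \eqref{eq:SW} with
$K=2$. By partial summation, the proportion of $n\le x$ with $p\mid\phi(a)$ is
at most
\[
\frac1{p^2}+\sum_{\substack{\ell\le w\\ \ell\equiv1\ (\mathrm{mod}\ p)}}\frac1\ell
\ll\frac{\sqrt y+\log_2w}{y}=o(1).
\]
By Lemma \ref{lem:mean}, the sum in the second claim therefore has mean $o(1)$,
and Markov's inequality applies again.
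\end{proof}

We can now finish. Take any $n\le x$ outside the exceptional set of Lemma
\ref{lem:typical}; the estimates below are uniform in such $n$. By the Chinese
remainder theorem, the residues $U_i\bmod p$, for $i\le k$ and $p\le y$, are
mutually independent and uniform on the nonzero classes. So
$F(a;U_1,\dots,U_k)$ is the number of heads among \emph{independent} coins, one
for each prime $p\le y$ not dividing $\phi(a)$. The coin for $p$ shows heads
when no $U_i$ is $1$ modulo $p$, which has probability
\[
q_p=\Big(1-\frac1{p-1}\Big)^k.
\]

Recall that $k=L+o(y)$. For $y/2<p\le y$, this gives
\[
q_p=\exp\big(-k/p+O(L/y^2)\big)\sim e^{-L/p}.
\]
For $p\le y/2$, it gives $q_p\le e^{-2k/y}=L^{-2+o(1)}$ by \eqref{eq:size}, and
there are fewer than $L$ such primes. Thus, by \eqref{eq:size} and Lemmas
\ref{lem:mean} and \ref{lem:typical},
\[
\max_{p\le y}q_p\to0\qquad\text{and}\qquad
\sum_{p\le y,\ p\nmid\phi(a)}q_p\to\lambda.
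\]
The generating function for the number of heads therefore satisfies
\[
\prod_{p\le y,\ p\nmid\phi(a)}\big(1+(z-1)q_p\big)\to e^{\lambda(z-1)}
\]
uniformly for complex $|z|\le1$. Comparing coefficients of $z^r$, we find that
$P(n)\to e^{-\lambda}\lambda^r/r!$. The $o(x)$ exceptional $n$ have
$0\le P(n)\le1$, so Lemma \ref{lem:swap} yields Theorem \ref{thm:main}. \qed

\begin{rmk}
The proof of Lemma \ref{lem:swap} is unchanged if ``has $r$ elements'' is
replaced by any other property of the set $\{p\le y:p\nmid\phi(n)\}$. So the
coins describe the whole set of missing primes, to within $O(1/\log x)$ in total
variation. On the other hand, Lemma \ref{lem:w} uses \eqref{eq:SW} with
arbitrarily large $K$, and so the argument gives no effective rate of
convergence. None is asserted in Theorem \ref{thm:main}.
\end{rmk}

\end{document}
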